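# The generalized Springer correspondence on disconnected groups, with arbitrary support and modular coefficients

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a possibly disconnected reductive group over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$, and let $D$ be a connected component of $G$. In [L2, 11.10], Lusztig parametrized the simple $G^0$-equivariant perverse $\bar{\mathbf Q}_l$-sheaves on the unipotent variety of $D$ by cuspidal data and representations of relative Weyl groups. We remove two restrictions from that theorem. Our coefficient field $\Lambda$ is $\bar{\mathbf Q}_l$ or $\bar{\mathbf F}_l$, and our sheaves need not have unipotent support. The only condition on $p$ and $l$ is $l\ne p$.

To state the results, call a non-empty subset of $D$ a *Levi coset* if it has the form $\delta=Z_D(T)$ for a torus $T\subset G^0$. It is a coset of $L=Z_{G^0}(T)$. Let $H$ be any subgroup of $G$ which contains $G^0$ and normalizes $D$. A perverse sheaf is called *cuspidal* if all its proper parabolic restrictions vanish.

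**(A)** *The category of all $H$-equivariant perverse $\Lambda$-sheaves on $D$ has a finite filtration by Serre subcategories. The sum of the successive quotients is canonically equivalent to the sum, over the $H$-conjugacy classes of Levi cosets $\delta$, of the categories of cuspidal $N_H\delta$-equivariant perverse sheaves on $\delta$. The filtration splits if the orders of the groups $N_H\delta/L$ are invertible in $\Lambda$.*

This is Theorem 3.3. In §4 we reduce all cuspidal objects to unipotent ones. The simple objects on $D$ then fall into finitely many series, each indexed by the simple perverse sheaves on a coset of a torus which are twisted equivariant for a finite group.

On the unipotent variety the answer is more precise. Let $\mathcal N_D$ be the set of pairs consisting of a unipotent $G^0$-class in $D$ and an irreducible $G^0$-equivariant $\Lambda$-local system on it. Let $\mathcal N_D^0$ be the subset of cuspidal pairs.

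**(B)** *There is a canonical bijection*
$$\mathcal N_D\ \longleftrightarrow\ \bigsqcup_{\delta}\ \mathcal N^0_\delta\times\operatorname{Irr}_\Lambda(N_{G^0}\delta/L),$$
*where $\delta$ runs over the Levi cosets up to $G^0$-conjugacy.*

This is Theorem 6.1. Neither a cocycle nor a proper stabilizer occurs in it, and for $\Lambda=\bar{\mathbf Q}_l$ it is Lusztig's bijection. In §7 we find the modular cuspidal pairs of the disconnected classical groups in characteristic $2$.

For $\bar{\mathbf Q}_l$-coefficients, the connected case of (B) goes back to [L0], and the principal series of the disconnected case was also treated by Sorlin [So]. For modular coefficients, following Juteau [J], the connected case was proved by Achar, Henderson, Juteau and Riche [AHJR] over $\mathbf C$; they note that good characteristic would also do. Equivariance under a disconnected complex group is studied in [AMS], [DS] and, with modular coefficients, in [PR]. These papers concern the unipotent variety of $G^0$, or the nilpotent cone. The modular ones use the Fourier transform on the Lie algebra, which gives no access to unipotent classes when $p$ is bad or $D\ne G^0$. The model for (A) is Gunningham's theorem [Gu] on $\mathcal D$-modules on a complex reductive Lie algebra.

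The proof of (A) is uniform. It starts from the exactness of parabolic restriction, which we prove by the method of Bezrukavnikov and Yom Din [BY]. We then translate a cuspidal sheaf by a central torus and show that the induced family is an intermediate extension. This is a variant of Lusztig's construction of Weyl group actions, and it replaces both the Fourier transform and the usual Mackey filtration. (For Mackey formulas on general stacks see [BH].)

For (B) we normalize intertwining operators on an induced class, as in [L2, 11.9], [Bo] and [AHJR, II, §3]. This requires that induction from a distinguished class be birational; compare [AHJR, II, 3.11] for complex groups. We prove it for all $p$ and $D$ in §5, using the classification of unipotent classes.

We do not compute the bijection (B) in terms of labels, and we do not list the modular cuspidal pairs in exceptional types.

*Notation.* Groups act by conjugation. If a group $M$ acts on a variety $X$, then $X/M$ is the quotient stack and $\mathcal P(X/M)$ is the category of perverse $\Lambda$-sheaves on it. We write $\mathcal Z_M$ for the centre of $M$, $g=g_sg_u$ for the Jordan decomposition, and $\mathcal U_D$ for the set of unipotent elements of $D$. The complex $IC(\mathbf c,\mathcal F)$ is normalized to be perverse. Tate twists are omitted.

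## Contents

1. Induction and restriction.
2. A filtration of $D$.
3. An equivalence of categories.
4. Cuspidal objects.
5. Distinguished unipotent classes.
6. The generalized Springer correspondence.
7. Classical groups in characteristic 2.

## 1. Induction and restriction

**1.1.** Let $\delta$ be a Levi coset, with group $L$. It is a connected component of the reductive group $N_GL$, so all definitions made for $D$ apply to $\delta$. Put $Z_\delta=(\mathcal Z_L\cap Z_G(x))^0$ for any $x\in\delta$. Then $L=Z_{G^0}(Z_\delta)$ and $\delta=Z_D(Z_\delta)$. We call $\dim Z_\delta$ the *rank* of $\delta$. A proper Levi coset of $\delta$ is a Levi coset of $D$ of larger rank.

Let $\Pi(\delta)$ be the finite set of parabolics of $G^0$ with Levi $L$ which are normalized by $\delta$. Each $P\in\Pi(\delta)$ is the parabolic $P_\chi$ of a cocharacter $\chi$ of $Z_\delta$ [L2, 11.5(e)]. We write $U$ for its unipotent radical and $P^-$ for the opposite parabolic. The fixed set of $\chi$ in $D$ is $\delta$, and its attracting set is $\delta U$.

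By [L1, 1.10], the Levi cosets are exactly the non-empty sets $D\cap N_GL\cap N_GP$. They form finitely many $G^0$-conjugacy classes.

**1.2.** Let $\sigma:D\to D/\!/G^0$ be the affine quotient. It is constant on $xU$ for $x\in\delta$. We shall use the following results of Lusztig.

(a) *A fibre of $\sigma$ is a finite union of $G^0$-classes, and meets $\delta$ in a finite union of $L$-classes* [L2, 7.5 and proof of 7.8].

(b) *If $\mathbf c$ is a $G^0$-class and the $L$-class of $x\in\delta$ has dimension $e$, then $\dim(\mathbf c\cap xU)\le\frac12(\dim\mathbf c-e)$* [L1, 4.2(a)].

**1.3.** For $P\in\Pi(\delta)$ consider the diagram
$$\delta/L\xleftarrow{\ a\ }\delta U/P\xrightarrow{\ b\ }D/H.$$
Here $a$ is smooth of relative dimension $0$, and $b$ is representable and proper. Put
$$I_P=b_!a^*,\qquad R_P=a_!b^*,\qquad R'_P=a_*b^!.$$
Then $R_P$ is left adjoint and $R'_P$ is right adjoint to $I_P$. These functors are transitive, by base change. Up to a shift, the stalk of $R_PK$ at $x$ is $R\Gamma_c(xU,K)$.

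We shall also use the functors with a parameter, that is, after multiplying the diagram by a torus or by the quotient stack of a torus by a finite group. The functors $I_P$ and $R_P$ commute with base change in the parameter.

**Proposition 1.4.** *The functors $I_P,R_P,R'_P$ are t-exact, and $R'_P\cong R_{P^-}$ on perverse sheaves. The same holds with a parameter.*

On underlying complexes, in the perverse normalization, $R_P$ is $\pi_!\iota^*$, where $\iota:\delta U\to D$ is the inclusion and $\pi:\delta U\to\delta$ is the projection. Braden's theorem ([Br]; see [Ri] for torsion coefficients) identifies $\pi_*\iota^!$ on equivariant complexes with the functor $\pi_!\iota^*$ formed from the repelling set. So $R'_P$ and $R_{P^-}$ agree on underlying complexes.

We show that $R_P$ is right t-exact. Let $V\subset D$ be locally closed, $G^0$-stable and of dimension $n$, with all its classes of the same dimension $d$. Let $E$ be an equivariant constructible sheaf on $V$, extended by zero. By dévissage it suffices to prove
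$$\dim\operatorname{supp}\mathcal H^i(\pi_!\iota^*E)\le n-i.$$
Suppose that the stalk at $x$ is non-zero. Then $\sigma(x)\in\sigma(V)$ and $i\le2\dim(V\cap xU)$. By 1.2(a),(b), the $L$-class of $x$ has dimension at most $d-i$. Also $\dim\sigma(V)\le n-d$. By 1.2(a), such points $x$ form a set of dimension at most $(n-d)+(d-i)$, as required.

By duality $R'_P$ is left t-exact. Applying this also to $P^-$, we see that both restrictions are t-exact. So is $I_P$, which has t-exact adjoints on both sides. Braden's isomorphism is an isomorphism in $\mathcal P(\delta/L)$ because $L$ is connected.

With a torus as parameter the argument is the same, with $1\times\sigma$ in place of $\sigma$. For its quotient by a finite group one uses étale descent. This completes the proof.

We write $\mathcal P^0(D/H)$ for the category of cuspidal objects, those killed by $R_P$ for all $\delta\neq D$ and $P\in\Pi(\delta)$. By the proposition it is a Serre subcategory.

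**Lemma 1.5.** *Let $x\in\delta$ and $P=P_\chi\in\Pi(\delta)$. Let $M\subset G^0$ be a connected reductive subgroup which contains $Z_G(x_s)^0$ and is normalized by $x$. Put $U_M=U\cap M$. Then conjugation gives an isomorphism*
$$U\times_{U_M}xU_M\to xU.$$
*Hence, for an equivariant complex $K$ on $D$, the complexes $R\Gamma_c(xU,K)$ and $R\Gamma_c(xU_M,K)$ agree up to a shift.*

The cocharacter $\chi$ takes values in $M$, and $U_M$ is the unipotent radical of the corresponding parabolic of $M$. Both varieties are smooth and affine of dimension $\dim U$. The action of $\chi$ contracts them to $(1,x)$ and $x$ respectively.

The operator $\operatorname{Ad}(x)-1$ is invertible on $\operatorname{Lie}U/\operatorname{Lie}U_M$, since $x_s$ has no fixed vector there. So our map is étale at $(1,x)$. It induces a homomorphism of positively graded coordinate rings which is an isomorphism on completions, and is therefore an isomorphism. The last assertion follows by pulling $K$ back to $U\times xU_M$.

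## 2. A filtration of $D$

**2.1.** As in [L1, 2.1], put $T(g)=(\mathcal Z_{Z_G(g_s)^0}\cap Z_G(g_u))^0$ for $g\in D$. By [L2, 7.1] and [L1, 2.1(e)], the conjugacy class of this torus depends only on $\sigma(g)$.

The element $g$ is *isolated* if $T(g)=Z_D$. The isolated elements form a closed set $D^{\rm iso}$, on which $Z_D\times G^0$ has finitely many orbits, with $Z_D$ acting by translation [L1, §2, 1.21(d)]. Put
$$D_{\le r}=\{g\in D;\ \dim T(g)\le r\},\qquad D_r=D_{\le r}-D_{\le r-1}.$$

**2.2.** Let $\delta$ have rank $r$. Let $\delta^{\rm reg}$ be the set of $x\in\delta$ such that $Z_G(x_s)^0\subset L$. Equivalently, $\operatorname{Ad}(x)-1$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}L$. Thus $\delta^{\rm reg}$ is open in $\delta$, and $\delta^{\rm reg}/L\to D/H$ is étale. The weights of $Z_\delta$ on $\operatorname{Lie}G/\operatorname{Lie}L$ are non-trivial, so

(a) *every coset $Z_\delta x$ in $\delta$ meets $\delta^{\rm reg}$.*

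By Lemma 1.5 with $M=L$, the map $a$ of 1.3 is an isomorphism over $\delta^{\rm reg}$. In particular

(b) *on $\delta^{\rm reg}/L$, the complex $R_PK$ is the inverse image of $K$.*

For $x\in\delta$ let $T_\delta(x)$ be the torus of 2.1 formed in $N_GL$. The torus $T(x)$ centralizes $Z_\delta\subset Z_G(x_s)^0$, so it lies in $L$, and hence in $T_\delta(x)$. Moreover $x\in\delta^{\rm reg}$ if and only if $Z_\delta\subset T(x)$, and in that case $T(x)=T_\delta(x)$. Therefore
$$\delta^*:=\{x\in D;\ T(x)=Z_\delta\}=\delta^{\rm iso}\cap\delta^{\rm reg}=\delta^{\rm iso}\cap D_r=\delta^{\rm reg}\cap D_r.\tag{c}$$
Every $g\in D$ lies in $\delta^*$ for exactly one $\delta$, namely $\delta=Z_D(T(g))$. Indeed, for this $\delta$ we have $T(g)\subset Z_\delta$ and $g\in\delta^{\rm reg}$. Together with (b), this shows:

(d) *a cuspidal perverse sheaf on $D$ is supported in $D^{\rm iso}$.*

**Lemma 2.3.** *The set $D_{\le r}$ is closed. The natural map*
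$$\bigsqcup_\delta\ \delta^*/N_H\delta\longrightarrow D_r/H$$
*is an isomorphism, where $\delta$ runs over representatives of the $H$-classes of Levi cosets of rank $r$.*

By 2.1 and 2.2, $D_{\le r}$ is the union of the sets $\delta^{\rm iso}U$, where $\delta$ has rank at most $r$ and $P\in\Pi(\delta)$. Such a set is closed and $P$-stable, so the union of its $G^0$-conjugates is closed. This gives the first assertion.

By 2.2(c), the map $H\times_{N_H\delta}\delta^*\to D_r$ is a base change of the étale map $H\times_{N_H\delta}\delta^{\rm reg}\to D$. The disjoint union of these maps is bijective by 2.2, hence an isomorphism.

**2.4.** Consider a perverse sheaf on $D$ or on a Levi coset, possibly with a parameter. We call it *$r$-generic* if it is supported over $D_{\le r}$ and has no non-zero subobject or quotient supported over $D_{\le r-1}$. Equivalently, it is the intermediate extension of its restriction to the part over $D_r$. We show:

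(a) *$I_P$ and $R_P$ preserve $r$-generic objects.*

Each $D_{\le s}$ is a union of fibres of $\sigma$. So all induction and restriction functors preserve the property of being supported over $D_{\le s}$. By Proposition 1.4, $I_P$ has the adjoints $R_P,R_{P^-}$ on perverse sheaves, and $R_P$ has the adjoints $I_{P^-},I_P$. The absence of non-zero morphisms to and from objects supported over $D_{\le r-1}$ is therefore preserved. This gives (a).

**Lemma 2.5.** *Let $\delta$ have rank $r$, and let $m:Z_\delta\times\delta\to\delta$ be multiplication. For $A\in\mathcal P^0(\delta/L)$, the perverse sheaf $m^*A[r]$ is $r$-generic, with $Z_\delta$ as parameter.*

By 2.2(d) it is supported in $Z_\delta\times\delta^{\rm iso}$, and $\delta^{\rm iso}\subset D_{\le r}$. Since $m$ is smooth with connected fibres, a non-zero subquotient has the form $m^*A'[r]$ for a subquotient $A'$ of $A$ [BBD, 4.2.5, 4.2.6]. The projection of its support to $\delta$ is $Z_\delta\cdot\operatorname{supp}A'$. This meets $\delta^*\subset D_r$, by 2.2(a),(c). The lemma follows.

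## 3. An equivalence of categories

**3.1.** Fix a Levi coset $\delta$ of rank $r$. Write $Z=Z_\delta$, $N=N_H\delta$ and $W=N/L$. The finite group $W$ acts on $Z$, and $\nu:\delta/L\to\delta/N$ is a $W$-torsor. The functors $\nu_*,\nu^*$ are exact, are adjoint on both sides, and preserve cuspidal objects. We shall define a functor
$$J_\delta:\mathcal P^0(\delta/N)\to\mathcal P(D/H).$$

Let $N$ act diagonally on $Z\times\delta$, and consider
$$\delta/N\xleftarrow{\ m\ }(Z\times\delta)/N\xrightarrow{\ k\ }Z/W\times\delta/N.$$
The map $k$ is finite étale. For $B\in\mathcal P^0(\delta/N)$ put $\tilde B=k_*m^*B[r]$. Base change gives the following two properties.

(a) The inverse image of $\tilde B$ on $Z\times\delta/N$ is $(1\times\nu)_*m^*\nu^*B[r]$. Its inverse image on $Z\times\delta/L$ is $\bigoplus_{w\in W}(w\times1)^*m^*\nu^*B[r]$.

(b) The inverse image of $\tilde B[-r]$ on $\{1\}/W\times\delta/L$ is $\Lambda[W]\otimes\nu^*B$, with $W$ acting regularly on the first factor.

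By Lemma 2.3, $\delta^*/N$ is locally closed in $D/H$. Let $\tilde K(B)$ be the intermediate extension to $Z/W\times D/H$ of the restriction of $\tilde B$ to $Z/W\times\delta^*/N$. We show:

(c) *For $A\in\mathcal P^0(\delta/L)$ and $P\in\Pi(\delta)$, the object $I_P(m^*A[r])$ on $Z\times D/H$ is the intermediate extension of the restriction of $(1\times\nu)_*m^*A[r]$ to $Z\times\delta^*/N$.*

It is $r$-generic by Lemma 2.5 and 2.4(a). The part of the support of $m^*A$ over $D_r$ lies in $Z\times\delta^*$. Over $\delta^*$ the map $a$ is an isomorphism and $b$ becomes $\nu$. This gives (c).

By (a) and (c), the inverse image of $\tilde K(B)$ on $Z\times D/H$ is $I_P(m^*\nu^*B[r])$. Let $K(B)$ be the restriction of $\tilde K(B)[-r]$ to $\{1\}/W\times D/H$. By base change, $K(B)$ is the perverse sheaf $I_P\nu^*B$, equipped with an action of $W$. We define $J_\delta B$ to be its object of coinvariants:
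$$J_\delta B=K(B)_W.$$
The definition does not involve $P$.

**Proposition 3.2.** *Let $P\in\Pi(\delta)$.*

(a) *$J_\delta\nu_*A\cong I_PA$ for $A\in\mathcal P^0(\delta/L)$.*

(b) *$R_PJ_\delta\cong\nu^*$ as functors.*

(c) *Let $\delta'$ be a Levi coset of rank at least $r$ which is not $H$-conjugate to $\delta$. Then $R_{P'}J_\delta=0$ for $P'\in\Pi(\delta')$.*

For (a), take $B=\nu_*A$. Then $\tilde B$ is the direct image of $m^*A[r]$ under $Z\times\delta/L\to Z/W\times\delta/N$. By 3.1(c), $\tilde K(B)$ is the direct image of $I_P(m^*A[r])$ under $Z\to Z/W$. Hence $K(B)=\Lambda[W]\otimes I_PA$ with the regular action, and its coinvariants are $I_PA$.

For (b) and (c), let $\delta'$ be any Levi coset of rank at least $r$. Let $P'=P_\chi\in\Pi(\delta')$, with unipotent radical $U'$. By 2.4(a), $R_{P'}\tilde K(B)$ is $r$-generic. We compute its stalk at $(z,x)$, where $z\in Z$ and $x\in\delta'\cap D_r$.

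Let $\epsilon=Z_D(T(x))$ and $M=Z_{G^0}(T(x))$. Then $\epsilon$ has rank $r$, and $x\in\epsilon^*$. The cocharacter $\chi$ takes values in $Z_G(x_s)^0\subset M$. It defines the Levi coset $\epsilon\cap\delta'$ of $\epsilon$, with parabolic $P'\cap M$. By Lemma 1.5 our stalk is, up to a shift,
$$R\Gamma_c\big(\{z\}\times x(U'\cap M),\tilde K(B)\big).$$
The set $x(U'\cap M)$ lies in one fibre of $\epsilon\to\epsilon/\!/M$, hence in $\epsilon^{\rm iso}\cap D_r=\epsilon^*$.

If $\epsilon$ is not $H$-conjugate to $\delta$, then $\tilde K(B)$ vanishes on $\{z\}\times\epsilon^*$. Otherwise, by 3.1(a), it agrees there up to a shift with a sum of conjugates of central translates of $B$. Such a sum is a cuspidal perverse sheaf on $\epsilon$. So the stalk vanishes unless $\epsilon$ is conjugate to $\delta$ and $\epsilon\subset\delta'$. By the assumption on ranks, this inclusion forces $\epsilon=\delta'$.

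In the situation of (c) we conclude that $R_{P'}\tilde K(B)=0$. Hence $R_{P'}K(B)=0$, and (c) follows by exactness.

In the situation of (b), the restriction of $R_P\tilde K(B)$ to the part over $D_r$ is supported over $\delta^*$. There it equals $(1\times\nu)^*\tilde B$, by 2.2(b). The sheaf $(1\times\nu)^*\tilde B$ is also $r$-generic, by 3.1(a) and Lemma 2.5, and its part over $D_r$ is also supported over $\delta^*$. We obtain a functorial isomorphism
$$R_P\tilde K(B)\cong(1\times\nu)^*\tilde B\quad\text{on }Z/W\times\delta/L.$$
By 3.1(b), this restricts to a $W$-equivariant isomorphism $R_PK(B)\cong\Lambda[W]\otimes\nu^*B$. Being exact, $R_P$ commutes with coinvariants. This gives (b).

Let $\mathcal P_r$ be the full subcategory of $\mathcal P(D/H)$ of objects killed by $R_P$ whenever $P\in\Pi(\delta)$ and $\delta$ has rank greater than $r$. These are Serre subcategories, increasing from $0$ to $\mathcal P(D/H)$.

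**Theorem 3.3.** (a) *The functors $J_\delta$ induce an equivalence*
$$\bigoplus_\delta\mathcal P^0(\delta/N_H\delta)\xrightarrow{\ \sim\ }\mathcal P_r/\mathcal P_{r-1},$$
*where $\delta$ runs over representatives of the $H$-classes of Levi cosets of rank $r$.*

(b) *If the orders of all the groups $N_H\delta/L$ are invertible in $\Lambda$, then the $J_\delta$, for all ranks together, give an equivalence*
$$\bigoplus_\delta\mathcal P^0(\delta/N_H\delta)\xrightarrow{\ \sim\ }\mathcal P(D/H).$$

In the proof of (a), $\delta$ runs over the chosen representatives and $P$ over $\Pi(\delta)$. Put $\mathcal Q=\mathcal P_r/\mathcal P_{r-1}$. By 3.2(c), the sum $J$ of the $J_\delta$ takes values in $\mathcal P_r$. The $R_P$ induce exact functors on $\mathcal Q$, and an object killed by all of them is zero in $\mathcal Q$. Since $\nu^*$ is exact and faithful, 3.2(b),(c) show that $J$ is exact and faithful as a functor to $\mathcal Q$.

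Let $A\in\mathcal P^0(\delta/L)$. The functor $\operatorname{Hom}(I_PA,-)=\operatorname{Hom}(A,R_{P^-}(-))$ inverts every morphism whose kernel and cokernel lie in $\mathcal P_{r-1}$. Hence, for $K\in\mathcal P_r$,
$$\operatorname{Hom}_{\mathcal Q}(I_PA,K)=\operatorname{Hom}(I_PA,K)=\operatorname{Hom}(A,R_{P^-}K).\tag{c}$$
By (c) and Proposition 3.2, the injective map
$$\operatorname{Hom}(\nu_*A,B)\to\operatorname{Hom}_{\mathcal Q}(J\nu_*A,JB)$$
has source and target of the same finite dimension, for every $B$ in the direct sum. So it is bijective. Every $B'\in\mathcal P^0(\delta/N)$ has a presentation $\nu_*A_1\to\nu_*A_0\to B'\to0$, because $\nu_*\nu^*B'\to B'$ is surjective. As $J$ is exact, it is fully faithful.

Now let $K\in\mathcal P_r$. By transitivity, each $R'_PK$ is cuspidal. The sum of the adjunction maps
$$\bigoplus_{\delta,P}I_PR'_PK\to K$$
becomes a split surjection under each $R'_P$. It is therefore surjective in $\mathcal Q$. Its source is in the image of $J$, by 3.2(a). Repeating this with the kernel, we write $K$ as the cokernel in $\mathcal Q$ of a morphism between objects in the image of $J$. Since $J$ is full and exact, $K$ is in that image. Thus (a) holds.

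Under the hypothesis of (b), $J_\delta B$ is a direct summand of $I_P\nu^*B$. By adjunction in the derived category, all groups $\operatorname{Hom}$ and $\operatorname{Ext}^1$ between $JB$ and objects of $\mathcal P_{r-1}$ vanish, in both directions. So morphisms to and from $JB$ are the same in $\mathcal P_r$ as in $\mathcal Q$. By (a), every object of $\mathcal P_r$ is then the direct sum of some $JB$ and an object of $\mathcal P_{r-1}$. Now (b) follows by induction on $r$.

**Corollary 3.4.** *For a simple object $B$ of $\mathcal P^0(\delta/N_H\delta)$, the perverse sheaf $J_\delta B$ has a unique simple quotient $K_B$. The map $(\delta,B)\mapsto K_B$ is a bijection from the $H$-classes of such pairs to the isomorphism classes of simple objects of $\mathcal P(D/H)$.*

*If $C\subset D$ is a closed $H$-stable union of fibres of $\sigma$, then $K_B$ is supported in $C$ if and only if $B$ is supported in $\delta\cap C$.*

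Let $r$ be the rank of $\delta$. By Theorem 3.3, $J_\delta B$ has exactly one composition factor outside $\mathcal P_{r-1}$. Being a quotient of $I_P\nu^*B$, it has no non-zero quotient in $\mathcal P_{r-1}$. So its head is that composition factor, and the bijection follows from the theorem. The last assertion holds because $K_B$ is a quotient of $I_P\nu^*B$ and $R_PK_B\cong\nu^*B$.

## 4. Cuspidal objects

**4.1.** We describe $\mathcal P^0(D/H)$. The description applies equally to each $\mathcal P^0(\delta/N_H\delta)$.

Let $g\in D^{\rm iso}$. Put
$$M=Z_G(g_s)^0,\qquad D_g=g_uM,\qquad \mathcal U=\mathcal U_{D_g},\qquad \Sigma=Z_Dg_s.$$
Here $D_g$ is a component of $Z_G(g_s)$, and $Z_{D_g}=T(g)=Z_D$. Let $\Gamma$ be the subgroup of $H$ which normalizes $\Sigma$ and $D_g$. A conjugacy class meets $\Sigma$ in a finite set [L1, 1.23], so $\Gamma^0=M$.

Multiplication $\Sigma\times\mathcal U\to gM$ is injective, by uniqueness of the Jordan decomposition. It is finite, because the orbit maps of $Z_D$ on $gM/\!/M$ are finite [L2, 7.1(a)]. So sheaves on $\Sigma\mathcal U$ may be identified with sheaves on $\Sigma\times\mathcal U$. We show:

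(a) *$\Sigma\mathcal U/\Gamma\to D^{\rm iso}/H$ is an open and closed embedding.*

Consider the open set of $x\in gM$ for which $\operatorname{Ad}(x)-1$ is invertible on $\operatorname{Lie}G/\operatorname{Lie}M$. It contains $\Sigma\mathcal U$, and $gM/\Gamma\to D/H$ is étale on it. For such $x$ we have $Z_G(x_s)^0\subset M$. So $x$ is isolated in $D$ if and only if it is isolated in $gM$.

Now $(gM)^{\rm iso}$ is the inverse image of finitely many closed $Z_D$-orbits in $gM/\!/M$, and $\Sigma\mathcal U$ is the inverse image of one of them. Hence $H\times_\Gamma\Sigma\mathcal U\to D^{\rm iso}$ is étale. It is injective, again by the Jordan decomposition, so it is an open embedding. As $g$ varies, the images cover $D^{\rm iso}$, and any two are equal or disjoint. This gives (a).

**Proposition 4.2.** *Let $K\in\mathcal P(D/H)$ be simple and supported in the image of 4.1(a). Then $K$ is cuspidal if and only if its restriction to $(\Sigma\times\mathcal U)/M$ is a sum of objects $F\boxtimes IC(\mathbf c,\mathcal F)$, with $F$ a simple perverse sheaf on $\Sigma$ and $(\mathbf c,\mathcal F)\in\mathcal N^0_{D_g}$.*

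The restriction is semisimple by Clifford's theorem. The group $M$ acts trivially on $\Sigma$ and has finitely many orbits $\mathbf c$ on $\mathcal U$. An $M$-equivariant perverse sheaf on $\Sigma\times\mathbf c$ is the same as a perverse sheaf on $\Sigma$ with an action of the component group of a stabilizer. So the simple objects on $(\Sigma\times\mathcal U)/M$ are the $F\boxtimes IC(\mathbf c,\mathcal F)$ with $(\mathbf c,\mathcal F)\in\mathcal N_{D_g}$.

The support of $K$ lies in the image of 4.1(a), which is a union of fibres of $\sigma$. So $K$ is cuspidal exactly when $R\Gamma_c(xU_\chi,K)=0$ for all $x=tv$ with $t\in\Sigma$, $v\in\mathcal U$, and all cocharacters $\chi$ of $Z_{G^0}(x)$ not contained in $Z_D$. Here $U_\chi$ is the unipotent radical of $P_\chi$.

These $\chi$ are the cocharacters of $Z_M(v)$ not contained in $Z_{D_g}$. By Lemma 1.5 we may replace $xU_\chi$ by $tv(U_\chi\cap M)$. The condition then says that each $IC(\mathbf c,\mathcal F)$ which occurs is cuspidal on $D_g$. This completes the proof.

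**4.3.** Let $(\mathbf c,\mathcal F)\in\mathcal N^0_{D_g}$ and let $\Omega\subset\Gamma/M$ be its stabilizer. Choose isomorphisms between $\mathcal F$ and its transforms under $\Omega$. They compose up to a $2$-cocycle of $\Omega$, whose inverse we call $\alpha$.

By Clifford theory, the simple objects $K$ in which $(\mathbf c,\mathcal F)$ occurs correspond to the simple $\alpha$-twisted $\Omega$-equivariant perverse sheaves $F$ on $\Sigma$. One recovers $K$ by inducing $F\boxtimes IC(\mathbf c,\mathcal F)$ to $\Gamma$. Apply this to each pair $(\delta,N_H\delta)$, and use Corollary 3.4. We obtain a bijection
$$\operatorname{Irr}\mathcal P(D/H)\ \longleftrightarrow\ \bigsqcup\ \operatorname{Irr}\mathcal P^{\alpha}(\Sigma/\Omega),$$
where $\mathcal P^\alpha$ denotes twisted perverse sheaves. The union is over the finitely many $H$-classes of data $(\delta,\Sigma,\mathbf c,\mathcal F)$.

For $H\neq G^0$ the cocycle can be non-trivial, even for unipotent data; see [AMS]. For $H=G^0$ and $g_s=1$ it is trivialized in §6. We do not decide whether it can always be removed for $H=G^0$.

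## 5. Distinguished unipotent classes

**5.1.** From now on $H=G^0$ and $\mathcal U_D\ne\emptyset$. A unipotent class in $D$ is *distinguished* if it meets no proper Levi coset. Equivalently, every torus of $G^0$ which centralizes one of its elements lies in $Z_D$.

Let $P\in\Pi(\delta)$ and let $\mathbf c_1$ be a unipotent $L$-class in $\delta$. The *induced class* $\mathbf c$ is the class which meets $\mathbf c_1U$ densely. Let $y\in\mathbf c\cap\mathbf c_1U$, with image $\bar y\in\mathbf c_1$. By [L2, 10.3, 11.2(b)]:

(a) *$\mathbf c\cap\bar{\mathbf c}_1U$ is the $P$-orbit of $y$, and $\dim\mathbf c=\dim\mathbf c_1+2\dim U$. The index $n(P,\mathbf c_1)$ of $Z_P(y)$ in $Z_{G^0}(y)$ is finite. The map $\pi_0Z_P(y)\to\pi_0Z_L(\bar y)$ is surjective.*

Thus $n(P,\mathbf c_1)$ is the number of points over $y$ in $G^0\times_P\bar{\mathbf c}_1U$. Factoring this map shows that

(b) *the numbers $n$ multiply under induction in stages.*

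By (a), induction also preserves the codimension of a class in the unipotent variety.

**Lemma 5.2.** (a) *If $(\mathbf c,\mathcal F)\in\mathcal N_D^0$, then $\mathbf c$ is distinguished.*

(b) *A class induced from a distinguished class is distinguished.*

The argument for (a) is that of [L2, 10.2] and [AHJR, II, 2.7]. Let $x\in\mathbf c\cap\delta$. The closure of the class of any element of $xU$ contains $x$, so $xU\cap\bar{\mathbf c}=xU\cap\mathbf c$. By [L2, 10.1(a),(d)] and 1.2(b), the $U$-orbit of $x$ is a component of maximal dimension of this variety, and $Z_U(x)$ is connected. So $\mathcal F$ is constant on that component, and the top compactly supported cohomology is non-zero. Hence $R_PIC(\mathbf c,\mathcal F)\ne0$, which forces $\delta=D$.

For (b), use the notation of 5.1 and let $S$ be a torus in $Z_{G^0}(y)^0=Z_P(y)^0$. After conjugating by $P$ we may assume $S\subset L$. Then $S$ centralizes $\bar y$, so $S\subset Z_\delta$. Put $L'=Z_{G^0}(S)\supset L$. The $(P\cap L')$-orbit of $y$ lies in $\mathbf c_1(U\cap L')$. Hence
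$$\dim Z_{L'}(y)\ge\dim L-\dim\mathbf c_1=\dim Z_{G^0}(y).$$
If $L'\ne G^0$, then by [L2, 10.1(e)] the centralizer of $y$ in the unipotent radical of a parabolic in $\Pi(Z_D(S))$ has positive dimension. This contradicts the inequality. So $S\subset Z_D$.

**Proposition 5.3.** *Let $\mathbf c_1$ be a distinguished unipotent class in a Levi coset $\delta$.*

(a) *$N_{G^0}\delta$ normalizes $\mathbf c_1$.*

(b) *$n(P,\mathbf c_1)=1$ for every $P\in\Pi(\delta)$.*

The proof occupies 5.4–5.8. The statement does not involve $\Lambda$, and any sheaves used in it have coefficients in $\bar{\mathbf Q}_l$.

**5.4.** We first recall the classical groups; see [Sp1, I.2], [LiS], [LLS]. Let $x$ be a unipotent element in one of the following:

- a symplectic group $Sp(V)$;
- an orthogonal group $O(V)$, with $\dim V$ even if $p=2$;
- for $p=2$, the outer component of $GL(V).2$.

In the first two cases let $(\,,)$ be the bilinear form and put $u=x$. In the third case, $x$ is itself a non-degenerate bilinear form $(\,,)$ on $V$. We then define the unipotent isometry $u$ by $(v,v')=(v',uv)$.

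If $x$ is distinguished (we exclude the torus $SO_2$), then $V$ is an orthogonal direct sum of single Jordan blocks of $u$. The sizes are odd in the third case and for $O(V)$ with $p\ne2$, and even otherwise. Each size occurs at most twice, and at most once if $p\neq2$. A distinguished class is determined by these sizes.

The form is non-degenerate on each block. So, if $m$ is the largest size,

(a) *there is $v\in V$ such that $((u-1)^{m-1}v,v)\ne0$.*

For $p=2$, the group $SO_{2n+1}$ is handled through its bijective isogeny to $Sp_{2n}$.

**5.5.** We apply the reductions of [L2, 12.1–12.7]. They consist in dividing by central subgroups, decomposing into products, and replacing $k$ cyclically permuted simple factors by the first of them. In the last step an element is replaced by the action of its $k$-th power on that factor, and a parabolic normalized by it is replaced by its first factor.

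Each step identifies Levi cosets up to conjugacy, their unipotent classes and relative Weyl groups, and the parabolics normalized by a given element. So we may assume that $G^0$ is simple and adjoint. We may also assume that $D=G^0$, or that $D$ is the outer component of type $A,D,E_6$ with $p=2$, or of type $D_4$ with $p=3$.

Let $(\mathbf W,\mathbf I)$ be the Coxeter system attached to a minimal Levi coset. In the four outer cases it has type $B,B,F_4,G_2$ respectively. Up to conjugacy, $(P,\delta)$ is a standard pair $(P_J,\delta_J)$, and we may assume $J\subsetneq\mathbf I$. The adjoint quotient of $\delta_J$ is a product indexed by the connected components of $J$. At most one component is not of type $A$. Call it $J_0$, or put $J_0=\emptyset$ if there is none.

A factor for a component of type $A$ reduces to $PGL_k$ or to the outer component of $PGL_3.2$. Its only distinguished class is the regular one, that is, the open unipotent class.

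We can now prove 5.3(a). An element of $N_{G^0}\delta$ permutes the factors and preserves the one for $J_0$. If that factor is an outer component, the element acts on it as conjugation by an element of the group generated by the component. It then preserves every class. Otherwise an outer automorphism can occur only in type $D_k$ or $E_6$. In $D_k$ with $k\ge5$, distinguished classes are separated by their Jordan types. In $D_4$ and $E_6$ they are separated by their dimensions [LiS]. Thus 5.3(a) holds.

For 5.3(b), note that $\mathbf c_1$ is induced from a distinguished class of $\delta_{J_0}$. By 5.1(b) we may assume $J=J_0$. If $J=\emptyset$, the assertion is that a regular unipotent element normalizes only one Borel subgroup [Sp1, II]. Otherwise, by 5.1(b), Lemma 5.2(b) and induction on $|\mathbf I|$, we may add one adjacent node at a time. So we assume that $J$ is connected, not of type $A$, and that $|\mathbf I-J|=1$. Then $\mathbf W$ has type $B_n$, $D_n$, $F_4$ or $E_n$.

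**5.6.** Suppose that $\mathbf W$ has type $B_n$ or $D_n$. We may work in a group as in 5.4, on a space $\mathbf ke\oplus V\oplus\mathbf kf$ with $(e,f)=1$. The parabolic $P$ is the stabilizer of the flag $\mathbf ke\subset e^\perp=\mathbf ke\oplus V$. An element $x\in\mathbf c_1$ gives $u,m,v$ on $V$ as in 5.4(a).

For any element of $\bar{\mathbf c}_1U$, the associated operator $\tilde u$ satisfies
$$\operatorname{Im}(\tilde u-1)^{m+1}\subset(\tilde u-1)^m(e^\perp)\subset\mathbf ke.$$
There is an element of $xU$ for which
$$\tilde ue=e,\qquad\tilde uf\in f+v+\mathbf ke,\qquad\tilde uv'=uv'-(uv',v)e\quad(v'\in V).$$
In the outer component of $GL$, it is obtained by extending the form so that $(f,e)=1$, $(v',f)=0$ and $(f,v')=(v',v)$. For this element
$$(\tilde u-1)^{m+1}f=-((u-1)^{m-1}v,v)\,e\ne0.$$
Non-vanishing is an open condition, so $(\tilde u-1)^{m+1}\neq0$ on the induced class. For $y$ as in 5.1, the line $\mathbf ke$ is therefore the image of this operator. Hence $Z_{G^0}(y)$ preserves $\mathbf ke$ and $e^\perp$, and lies in $P$.

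**5.7.** For $\rho\in\operatorname{Irr}\mathbf W_J$, let $A_\rho$ be the simple perverse sheaf on $\mathcal U_{\delta_J}$ attached to it by the Springer correspondence of [L2, 11.10]. Lusztig's restriction theorem [L2, 9.2(d), 9.3(c)] gives
$$I_{P_J}A_\rho\cong\bigoplus_{\rho'\in\operatorname{Irr}\mathbf W}\operatorname{Hom}_{\mathbf W_J}(\rho,\rho')\otimes A_{\rho'}.\tag{a}$$

Suppose that $\mathbf W$ has type $F_4$, so that $\mathbf W_J$ has type $B_3$. The regular class has been dealt with in 5.5. By 5.4, the remaining classes $\mathbf c_1$ are as follows.

| factor | Jordan type | codimension in $\mathcal U_\delta$ |
|---|---|---|
| $Sp_6$ | $(4,2)$ | $2$ |
| outer component of $GL_6.2$ | $(3,3)$ | $2$ |
| outer component of $O_8$ | $(4,2,2)$ | $4$ |

By [L0], [LS] and [L2, §13], we have $IC(\mathbf c_1,\bar{\mathbf Q}_l)=A_\rho$ with $\dim\rho=3$. In the first two cases $\rho$ is the reflection representation, with bipartition $(2;1)$. In the last case it has bipartition $(1;2)$.

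The restriction of (a) to $\mathbf c$ corresponds to the permutation representation of $Z_{G^0}(y)$ on $Z_{G^0}(y)/Z_P(y)$. This contains the trivial representation exactly once. So it suffices to show that at most one $\rho'$ occurring in (a) is attached to $\mathbf c$.

Suppose that $\rho'$ contains the sign character of $\mathbf W_K$, where $K$ has type $A_2$ (resp. $A_1\times A_1$). By (a) for $K$, the support of $A_{\rho'}$ has codimension at least $6$ (resp. $4$) in $\mathcal U_D$.

Let $E$ be the reflection representation of $\mathbf W$. By the character table [C], exactly six irreducible representations contain the sign character of neither standard subgroup of type $A_2$. They are $E$, the representation $S^2E-1$ of degree $9$, and four representations which factor through $\mathbf W\to\mathfrak S_3\times\mathfrak S_3$. The last four do not contain $\rho$, since the image of $\mathbf W_J$ is $\mathfrak S_3\times\mathfrak S_2$.

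In the first two cases $S^2E-1$ is excluded, since it contains the product of two orthogonal simple roots, and hence the sign character of $A_1\times A_1$. In the third case $E$ is excluded, since it does not contain $\rho$. This settles type $F_4$.

**5.8.** Suppose that $\mathbf W$ has type $E_n$, so that $D=G^0$. Clarke and Premet [CP] proved that, in every characteristic, the unipotent variety is a disjoint union of dense open subsets of the groups $G_{\ge2}$ attached to the conjugates of the characteristic $0$ Dynkin filtrations. This partition is compatible with conjugation. So the centralizer of an element of such a subset normalizes its filtration. In particular:

(a) *If the diagram with label $0$ on $K$ and label $2$ on $\mathbf I-K$ is a weighted Dynkin diagram in characteristic $0$, then $n(P_K,\{1\})=1$.*

Number the nodes as in Bourbaki, with branch node $4$. The set $J$ has type $D_5,D_6,D_7,E_6$ or $E_7$. The non-regular distinguished classes of these groups are those in the middle column below; see 5.4 and [LiS].

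| $K$ | $\mathbf c_1$ | diagram in $G^0$ |
|---|---|---|
| $\{4\}$ | $D_5(a_1),D_6(a_1),D_7(a_1),E_6(a_1),E_7(a_1)$ | $E_n(a_1)$ |
| $\{4,6\}$ | $D_6(a_2),D_7(a_2),E_7(a_2)$ | $E_7(a_2),E_8(a_2)$ |
| $\{2,3,5\}$ | $E_6(a_3),E_7(a_3)$ | $E_7(a_3),E_8(a_3)$ |
| $\{2,3,5,6\}$ | $E_7(a_4)$; for $p=2$, also $(4,4,2,2)$ in $D_6$ and $(6,4,2,2)$ in $D_7$ | $E_7(a_4),E_8(b_4)$ |
| $\{1,2,3,5,6\}$ | $E_7(a_5)$ | $E_8(b_5)$ |

For $p=2$, the name $D_k(a_i)$ denotes the distinguished class of Jordan type $(2k-2i-2,2i+2)$.

By [LS] and [Sp2], each named class has the same dimension and Springer representation as the class of that name in characteristic $0$. The two additional classes have the Springer representations with bipartitions $\{(3,2),(1)\}$ and $\{(4,2),(1)\}$. They match in the same way the characteristic $0$ classes $(5,3,3,1)$ and $(7,3,3,1)$.

In each case the characteristic $0$ class has labels $0$ on $K$ and $2$ on $J-K$. It is thus induced from the identity class of the Levi of type $K$, and its Springer representation occurs in $\operatorname{Ind}_{\mathbf W_K}^{\mathbf W_J}(\mathrm{sign})$. By 5.7(a) in $L$, the class $\mathbf c_1$ lies in the closure of the corresponding induced class in characteristic $p$. The dimensions agree, so the two classes are equal.

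The last column names the weighted Dynkin diagram of $G^0$ with zero set $K$ [C]. So (a) applies, and $n(P_J,\mathbf c_1)=1$ by 5.1(b). This finishes the proof of Proposition 5.3.

## 6. The generalized Springer correspondence

**Theorem 6.1.** *Let $\delta$ be a Levi coset and put $W_\delta=N_{G^0}\delta/L$. Let $(\mathbf c_1,\mathcal F_1)\in\mathcal N^0_\delta$, $A=IC(\mathbf c_1,\mathcal F_1)$ and $P\in\Pi(\delta)$. Let $\mathbf c$ be the class induced from $\mathbf c_1$.*

(a) *$W_\delta$ fixes $(\mathbf c_1,\mathcal F_1)$.*

(b) *There is a canonical isomorphism $\Lambda[W_\delta]\cong\operatorname{End}(I_PA)$, under which $W_\delta$ acts trivially on $(I_PA)|_{\mathbf c}$.*

(c) *The map $K\mapsto\operatorname{Hom}(I_PA,K)^*$ is a bijection from the isomorphism classes of simple quotients of $I_PA$ to $\operatorname{Irr}_\Lambda W_\delta$.*

(d) *These maps do not depend on $P$. Together they give a bijection*
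$$\mathcal N_D\xrightarrow{\ \sim\ }\bigsqcup_\delta\ \mathcal N^0_\delta\times\operatorname{Irr}_\Lambda W_\delta,$$
*where $\delta$ runs over representatives of the $G^0$-classes of Levi cosets.*

By Lemma 5.2(a), $\mathbf c_1$ is distinguished. By 5.1(a) and Proposition 5.3(b), $(I_PA)|_{\mathbf c}$ is, up to a shift, the local system obtained from $\mathcal F_1$ through the surjection
$$\pi_0Z_{G^0}(y)=\pi_0Z_P(y)\to\pi_0Z_L(\bar y).$$
This local system is irreducible, and it determines $\mathcal F_1$.

Let $n\in N_{G^0}\delta$. Then $\nu_*A\cong\nu_*\operatorname{Ad}(n)^*A$, so $I_PA\cong I_P\operatorname{Ad}(n)^*A$ by 3.2(a). By 5.3(a), $\operatorname{Ad}(n)^*\mathcal F_1$ is again a local system on $\mathbf c_1$. Restricting to $\mathbf c$ gives $\operatorname{Ad}(n)^*\mathcal F_1\cong\mathcal F_1$, which is (a).

By 3.2(a) and 3.3(a),(c), the functor $J_\delta$ identifies $\mathbf E=\operatorname{End}(\nu_*A)$ with $\operatorname{End}(I_PA)$. By adjunction and (a),
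$$\mathbf E=\bigoplus_{w\in W_\delta}\mathbf E_w,$$
where each $\mathbf E_w$ is a line spanned by a unit and $\mathbf E_w\mathbf E_{w'}=\mathbf E_{ww'}$.

By Schur's lemma, $\mathbf E$ acts on $(I_PA)|_{\mathbf c}$ through an algebra homomorphism $\varepsilon:\mathbf E\to\Lambda$. It is non-zero on units. So there is a unique $b_w\in\mathbf E_w$ with $\varepsilon(b_w)=1$, and uniqueness gives $b_wb_{w'}=b_{ww'}$. This is (b). The construction is independent of $P$, since it uses only $J_\delta\nu_*A$ and the open class of its support.

Let $r$ be the rank of $\delta$. A simple quotient of $I_PA$ lies in $\mathcal P_r$ and not in $\mathcal P_{r-1}$. By 3.3(a),(c) and Corollary 3.4, these quotients are the $K_B$ with $B$ a simple quotient of $\nu_*A$. Moreover
$$\operatorname{Hom}(I_PA,K_B)=\operatorname{Hom}(\nu_*A,B)$$
as right $\mathbf E$-modules. By Clifford theory and (a), such a $B$ has $\nu^*B$ a multiple of $A$. On objects with this property, $\operatorname{Hom}(\nu_*A,-)$ is an equivalence with the finite-dimensional right $\mathbf E$-modules. This gives (c).

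Finally, $\mathcal U_D$ is a fibre of $\sigma$ [L2, 7.1]. By Corollary 3.4, $\mathcal N_D$ is in bijection with the classes of pairs $(\delta,B)$, where $B$ is simple, cuspidal and supported in $\mathcal U_\delta$. By (a), each such $B$ is a quotient of $\nu_*A$ for exactly one element of $\mathcal N_\delta^0$. So (d) follows from (c).

**6.2.** Let $\Lambda=\bar{\mathbf Q}_l$. Lusztig's blocks are the sets of constituents of the semisimple objects $I_PA$, with $A$ cuspidal in his sense [L2, 8.2, 8.9]. By adjunction and induction on $\dim G$, his cuspidal pairs are therefore ours.

The projection $Z_\delta\times D\to D$ is finite on the support of $I_P(m^*A[r])$. It carries this object to a shift of the complex $\phi_!K$ of [L2, 7.12]. By 3.1(c), our lines $\mathbf E_w$ become those of [L2, 7.10]. Our normalization of $b_w$ is that of [L2, 11.9]. So in this case Theorem 6.1(d) is the bijection [L2, 11.10(a)].

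## 7. Classical groups in characteristic 2

The following result extends [L2, 12.9(a),(b)] to modular coefficients.

**Proposition 7.1.** *Let $p=2$. Let $D$ be the outer component of $GL_m.2$ (resp. of $O_{2m}$). Then $|\mathcal N_D^0|=1$ if $m$ is a triangular number (resp. an odd square), and $\mathcal N_D^0$ is empty otherwise. The cuspidal pair over $\bar{\mathbf F}_l$ is the reduction of the one over $\bar{\mathbf Q}_l$.*

We count as in [AHJR]. Let $f(t)=\prod_{i\ge1}(1-t^i)^{-1}$. Put $h(t)=f(t)/f(t^l)$ if $\Lambda=\bar{\mathbf F}_l$, and $h=f$ otherwise. Then $h$ counts the irreducible $\Lambda$-representations of symmetric groups. Since $l$ is odd, $h^2$ counts those of Weyl groups of type $B$.

Let $c_k$ be the number of cuspidal pairs of $GL_k$. It is at most $1$, by Lemma 5.2(a). Theorem 6.1 for the general linear groups gives
$$\prod_k h(t^k)^{c_k}=f(t).$$
For $\Lambda=\bar{\mathbf F}_l$ this says that $c_k=1$ exactly when $k$ is a power of $l$.

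Put $e=2$ (resp. $e=1$). A Levi coset of $D$ consists of an outer component of the same kind, with parameter $m'$, and, for each $k$, of $m_k$ factors which reduce to $GL_k$ as in 5.5. Here $m=m'+e\sum_kkm_k$, and $W_\delta$ has type $\prod_kB_{m_k}$. Write $n_m=|\mathcal N_D|$ and $a_m=|\mathcal N_D^0|$. Theorem 6.1 gives
$$\sum_mn_mt^m=\Big(\sum_ma_mt^m\Big)\prod_kh(t^{ek})^{2c_k}=\Big(\sum_ma_mt^m\Big)f(t^e)^2.$$
The component groups of unipotent centralizers are elementary abelian $2$-groups [Sp1, I.2]. So $n_m$ does not depend on $\Lambda$, and neither does $a_m$. Its value follows from [L2, 12.8(a),(d)].

The cuspidal local system over $\bar{\mathbf Q}_l$ has rank one and monodromy $\pm1$. Reduce a torsion-free integral form of its intersection complex modulo $l$. Each proper restriction of the reduction has class zero in the Grothendieck group. It is perverse by Proposition 1.4, hence zero. So all composition factors of the reduction are cuspidal, and one of them is the intersection complex of the reduced local system. This completes the proof.

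## References

[AHJR] P. Achar, A. Henderson, D. Juteau, S. Riche, *Modular generalized Springer correspondence* I, J. Eur. Math. Soc. 18 (2016); II, ibid. 19 (2017); III, Math. Ann. 369 (2017).

[AMS] A.-M. Aubert, A. Moussaoui, M. Solleveld, *Generalizations of the Springer correspondence and cuspidal Langlands parameters*, Manuscripta Math. 157 (2018).

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BY] R. Bezrukavnikov, A. Yom Din, *On parabolic restriction of perverse sheaves*, arXiv:1810.03297.

[Bo] C. Bonnafé, *Actions of relative Weyl groups I*, J. Group Theory 7 (2004).

[Br] T. Braden, *Hyperbolic localization of intersection cohomology*, Transform. Groups 8 (2003).

[BH] C. Bu, L. Hennecart, *Mackey formulas for smooth stacks*, arXiv:2610.29970.

[C] R. W. Carter, *Finite groups of Lie type: conjugacy classes and complex characters*, Wiley, 1985.

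[CP] M. Clarke, A. Premet, *The Hesselink stratification of nullcones and base change*, Invent. Math. 191 (2013).

[DS] P. Dillery, D. Schwein, *A stacky generalized Springer correspondence and rigid enhancements of L-parameters*, arXiv:2308.11752.

[Gu] S. Gunningham, *Generalized Springer theory for D-modules on a reductive Lie algebra*, Selecta Math. 24 (2018).

[J] D. Juteau, *Modular Springer correspondence, decomposition matrices and basic sets*, arXiv:1410.1471.

[LLS] R. Lawther, M. W. Liebeck, G. M. Seitz, *Outer unipotent classes in automorphism groups of simple algebraic groups*, Proc. London Math. Soc. 109 (2014).

[LiS] M. W. Liebeck, G. M. Seitz, *Unipotent and nilpotent classes in simple algebraic groups and Lie algebras*, Amer. Math. Soc., 2012.

[L0] G. Lusztig, *Intersection cohomology complexes on a reductive group*, Invent. Math. 75 (1984).

[L1] G. Lusztig, *Character sheaves on disconnected groups, I*, Represent. Theory 7 (2003); arXiv:math/0305206.

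[L2] G. Lusztig, *Character sheaves on disconnected groups, II*, Represent. Theory 8 (2004); arXiv:math/0307268.

[LS] G. Lusztig, N. Spaltenstein, *On the generalized Springer correspondence for classical groups*, Adv. Stud. Pure Math. 6 (1985).

[PR] K. Psaromiligkos, S. Riche, *On the modular generalized Springer correspondence for disconnected groups*, arXiv:2503.20025.

[Ri] T. Richarz, *Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles*, J. Algebraic Geom. 28 (2019).

[So] K. Sorlin, *Springer correspondence in non connected reductive groups*, J. Reine Angew. Math. 568 (2004).

[Sp1] N. Spaltenstein, *Classes unipotentes et sous-groupes de Borel*, Lecture Notes in Math. 946, Springer, 1982.

[Sp2] N. Spaltenstein, *On the generalized Springer correspondence for exceptional groups*, Adv. Stud. Pure Math. 6 (1985).
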